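\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}\newcommand{\E}{\mathbb E}\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}\newcommand{\M}{\mathcal M}\newcommand{\B}{\mathcal B}
\newcommand{\p}{\mathbf p}\newcommand{\A}{\mathsf a}\newcommand{\R}{\mathsf R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Liouville heat kernel in pure gravity:\\ an exact formula in terms of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Liouville Brownian motion on the Brownian sphere ($\gamma=\sqrt{8/3}$). We compute exactly the conditional expectation of the time integral of its heat kernel, given the tree formed by the metric circles around a point. The answer is a sum over the splittings of these circles, weighted by the entropy of the proportions in which the perimeter is divided. It follows that the mean renormalized resistance between two points at distance $r$ is $12\log\sinh r-2r\tanh r$, up to an additive constant.
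\end{abstract}

\noindent{\bf Key words or phrases:} Liouville quantum gravity, heat kernel, Green function, Brownian sphere, Brownian cactus, conformal welding.

\noindent{\bf MSC subject classifications:} 60J60, 60D05, 35K08, 30C35.

\tableofcontents

\section{Introduction}

A Liouville quantum gravity (LQG) surface carries both a distance and a diffusion. The diffusion is the Liouville Brownian motion of \cite{GRV,Ber}, and it is built from the area measure and the conformal structure. Maillard, Rhodes, Vargas and Zeitouni \cite{MRVZ} proved the first off-diagonal bounds on its heat kernel $\p_t$. Their underlying question was how $\p_t$ depends on the distance.

Much has been learnt since. The upper bound was improved in \cite{AK}. The short-time exponent was identified with a distance exponent in \cite{DZZ,DG}, and the distance was constructed in \cite{MS,GM}. For $\gamma=\sqrt{8/3}$, where the surface is the Brownian sphere, Andres, Kajino, Kavvadias and Miller \cite{AKKM} proved sub-Gaussian bounds which match up to logarithms in the exponent.

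These results are estimates. Exact formulas are known on each side separately: for distances and perimeters \cite{AW,BCK,LGR}, and for conformal moduli and spectral constants \cite{ARS,BW,BK}. To our knowledge, no exact formula was known for the diffusion as a function of distances, a quantity that physicists have studied numerically \cite{Amb}. We prove such a formula for the time integral of the heat kernel.

\subsubsection*{Brief description of the results}

Let $(S,D,\mu)$ be the Brownian sphere, with the conformal structure of Miller and Sheffield \cite{MS}. Put $|S|=\mu(S)$ and $\bar\mu=\mu/|S|$. The Green function of Liouville Brownian motion is
\[
G(y,y')=\int_0^\infty\Big(\p_t(y,y')-\frac1{|S|}\Big)\,dt .
\]
Given the surface, sample $x,y_1,y_2,\dots$ independently from $\bar\mu$, and call $D(x,\cdot)$ the \emph{height}. Let $h(y_i,y_j)$ be the supremum of those $h$ for which $y_i$ and $y_j$ lie in one component of $\{D(x,\cdot)>h\}$. Set
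\[
\G=\sigma\big(|S|,\ h(y_i,y_j):i,j\ge1\big).
\]
This $\sigma$-field records the tree of metric circles around $x$, known as the Brownian cactus \cite{CLM}, with the positions of the sample points. It contains all the distances $D(x,y_i)$.

At height $h(y_i,y_j)$, for $i\ne j$, the points $y_i,y_j$ lie in two components $A,B$. These are Jordan domains touching at one point. We call the unordered pair $w=\{A,B\}$ a \emph{splitting}, and we write $h_w$ for its height. The perimeter
\[
\ell_A=\lim_{\varepsilon\to0}\varepsilon^{-2}\mu\big(A\cap\{D(x,\cdot)<h_w+\varepsilon\}\big)
\]
is $\G$-measurable. With $a=\ell_A/(\ell_A+\ell_B)$ and $b=1-a$, define
\[
k_w=\frac{-a\log a-b\log b}{ab},\qquad e_w=b\,\mathbf 1_A-a\,\mathbf 1_B,\qquad m_w=\int e_w\,d\bar\mu .
\]

\begin{theorem}\label{main}
For any two distinct points $y,y'$ among $x,y_1,y_2,\dots$, almost surely,
\begin{equation}\label{green}
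\E\big[G(y,y')\mid\G\big]=\frac1\pi\sum_w k_w\,\big(e_w(y)-m_w\big)\big(e_w(y')-m_w\big).
\end{equation}
Moreover, in any conformal embedding with $x=\infty$,
\begin{equation}\label{three}
\E\Big[\log\frac{|y_1-y_3|}{|y_1-y_2|}\;\Big|\;\G\Big]=\sum_w k_w\,e_w(y_1)\big(e_w(y_2)-e_w(y_3)\big).
\end{equation}
Both series converge absolutely.
\end{theorem}

The law of the cactus is explicit, so Theorem \ref{main} turns expectations of the Green function into calculations on a branching process. We carry out one of them.

Let $\N$ be the free measure on spheres with two marked points $x,y$. Let $\E_r$ denote expectation under $e^{-|S|/2}\N$ conditioned on $D(x,y)=r$. Other values of the cosmological constant follow by scaling. For $h<r$, let $\nu^h$ be the normalized length measure on the circle at height $h$ that separates $x$ from $y$. Put
\begin{equation}\label{u}
u(h)=\frac12+\frac3{2\sinh^2h}.
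\end{equation}

\begin{theorem}\label{twopoint}
For Lebesgue almost all $0<h_0<h_1<r$, with $\sigma=\nu^{h_0}-\nu^{h_1}$,
\[
\E_r\Big[\int_0^\infty\!\!\iint\p_t\,d\sigma\,d\sigma\,dt\Big]=\frac1\pi R(h_0,h_1;r),
\]
where
\[
R(h_0,h_1;r)=\int_{h_0}^{h_1}\!dh\int_0^h\!dm\;\frac{u(r-m)-u(r)}{|u'(r)|}\;\frac{\partial}{\partial h}\,\frac{1-4u(h)u(h-m)}{u(h-m)-u(h)} .
\]
As $\varepsilon\to0$,
\begin{equation}\label{closed}
R(\varepsilon,r-\varepsilon;r)=12\log\frac{\sinh r}{\varepsilon}-2r\tanh r+6\log2-6+o(1).
\end{equation}
\end{theorem}

Up to a factor $2\pi$, $R$ is the mean energy dissipated by a unit current that enters uniformly on one circle and leaves uniformly on the other.

\subsubsection*{Discussion and speculations}

Here is the idea of the proof. Cut the sphere along a metric circle, rotate one side by a fraction $\theta$ of the perimeter, and glue back. This \emph{twist} preserves the law of the sphere and leaves $\G$ unchanged. Logarithms of cross-ratios extend holomorphically to complex $\theta$, where the imaginary part inserts a flat cylinder. By the mean value property, averaging over $\theta$ amounts to inserting an infinitely long cylinder. So the two sides of a circle decouple on average, and a splitting behaves like three flat cylinders joined at a point. The number $k_w$ is computed on that flat surface.

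Several ingredients are borrowed. Complexified twists are McMullen's complex earthquakes \cite{McM}. The three joined cylinders form Mandelstam's light-cone vertex \cite{Man}, where the entropy appears as the interaction time. Encoding a parametrized disk by a contraction of $H^{1/2}$ goes back to Grunsky; see \cite{NS}. Our work is to justify the averaging for the fractal seams of the Brownian sphere, and to show that nothing contributes except the splittings.

The results concern only $\gamma=\sqrt{8/3}$ and only first moments of the time integral. They give neither $\p_t$ at a fixed time nor the dimension of LQG for other $\gamma$. For other $\gamma$ we do not expect twists along metric circles to preserve the law.

\subsubsection*{Organization of the paper}

Section \ref{setup} collects known facts. Section \ref{weld} is deterministic and computes averages over twists. Section \ref{twist} checks that it applies to the Brownian sphere. Theorems \ref{main} and \ref{twopoint} are proved in Sections \ref{proofmain} and \ref{prooftwo}.

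\section{Setup}\label{setup}

\subsection{Notation}

We write $\T=\mathbb R/\mathbb Z$, $\D$ for the unit disk, and $\B(z,\rho)$ for open $D$-balls. Constants $C,c,\eta>0$ may change from line to line, and $C,c$ may be random.

A \emph{charge} is a finite signed measure. It is \emph{neutral} if its total mass is zero. Let $\chi$ be the chordal distance, scaled to have diameter $1$, and let
\[
I(\sigma,\sigma')=\iint\log\frac1{\chi(z,z')}\,\sigma(dz)\sigma'(dz').
\]
The kernel is nonnegative and positive definite. To define $I$ on $S$, we send three additional $\bar\mu$-samples to $0,1,\infty$. These points do not enter $\G$.

For neutral charges we write $I(\sigma,\sigma')=\ip\sigma{\sigma'}$. This pairing is M\"obius invariant, it can be computed with the kernel $-\log|z-z'|$, and
\begin{equation}\label{dual}
\|\sigma\|^2:=\ip\sigma\sigma=2\pi\sup\Big\{\sigma(\phi)^2:\ \phi\text{ smooth},\ \int|\nabla\phi|^2\le1\Big\}.
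\end{equation}
Liouville Brownian motion is the time change of standard Brownian motion with Revuz measure $\mu$. Hence (see \cite[Section 3]{MRVZ})
\begin{equation}\label{Gen}
\pi G(y,y')=\ip{\delta_y-\bar\mu}{\delta_{y'}-\bar\mu},\qquad
\pi\int_0^\infty\!\!\iint\p_t\,d\sigma\,d\sigma\,dt=\|\sigma\|^2 .
\end{equation}

\subsection{The Brownian snake}

Let $\N_t$ be the excursion measure of the Brownian snake started at $t$. It describes a cyclically ordered tree with Brownian labels $W$ and root label $t$. The sphere it codes has law $\N$ for every $t$. We use the following facts.

\begin{itemize}
\item[(B1)] \emph{Coding} \cite{LG07,CLM}. For points $v,v'$ of the tree, let $D^\circ(v,v')=W_v+W_{v'}-2m$, where $m$ is the larger of the minimal labels on the two contour intervals joining them. Then $D$ is the largest pseudometric below $D^\circ$, and $D=0$ exactly when $D^\circ=0$. The point $x$ carries the minimal label, and $y=y_1$ is the root. Given $(S,D,\mu)$, these two points are independent with law $\bar\mu$. The height is $W-\min W$, and $h(v,v')$ is the least height on the segment of the tree from $v$ to $v'$.

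\item[(B2)] \emph{Special Markov property} \cite{LG18,LGR2}. Under $\N_t$, $t>0$, truncate the tree where the labels first hit $0$. The exit points are parametrized by the exit local time $L$, whose total mass $\ell$ is the perimeter. Given the truncation, the removed subtrees form a Poisson process on $[0,\ell]$ with intensity $ds\otimes\N_0$.

\item[(B3)] \emph{Spines} \cite[Chapters IV--V]{LG99}. Mark a point according to the volume, or according to $dL$. The labels on its ancestral line form a Brownian path. Its duration has Lebesgue ``law'' in the first case, and it is stopped at $0$ in the second. In both cases subtrees branch off on each side with intensity $2\,ds\,\N_{W(s)}$.

\item[(B4)] \emph{Disks} \cite{LG19,LG22}. Under $\int dt\,\N_t(\,\cdot\,;\ell>0)$ and given $\ell$, the truncated tree codes a free pointed Brownian disk. Its boundary is a simple loop parametrized by $L$. The boundary length measure is the limit of $\varepsilon^{-2}\mu$ restricted to the $\varepsilon$-neighborhood of the boundary.

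\item[(B5)] \emph{Formulas} \cite{LG99,ALG,LGR}. We have $\N_t[1-e^{-s\ell}]=(s^{-1/2}+\sqrt{2/3}\,t)^{-2}$, so $\N_t[\ell]=1$. Also $\N_h[1-e^{-|S|/2}\mathbf 1_{\min W>0}]=u(h)$. Let $V$ be the volume of the truncated tree, and put $\N^*=2\int dt\,\N_t[(\ell/V)\,\cdot\,]$. Under $\N^*$, the perimeter has density $\sqrt{3/(2\pi)}\,\ell^{-5/2}$, and the conditional mean of $e^{-V/2}$ given $\ell$ is $(1+\ell)e^{-\ell}$.
\end{itemize}

Since $|S|$ is $\G$-measurable, conditional expectations given $\G$ are the same under $\N$, under $|S|\,\N$, and at fixed area. We denote all of them by $\E[\,\cdot\mid\G]$.

\subsection{Conformal structure and heat kernel}

The following statements hold almost surely.

\begin{itemize}
\item[(L1)] On the sphere, $\chi\le CD^\eta$ \cite{MS}. Every chordal ball of radius $\rho\le1$ has mass at least $c\rho^{1/\eta}$, by the negative moments of multiplicative chaos, as in \cite[Section 5.2]{MRVZ}.

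\item[(L2)] There is a $\kappa$ such that, for all $z$ and all small $\rho$, both $\mu(\B(z,\rho))$ and the mean exit time from $\B(z,\rho)$ started at $z$ lie between $\rho^4|\log\rho|^{-\kappa}$ and $\rho^4|\log\rho|^{\kappa}$ \cite[Sections 4 and 6]{AKKM}.

\item[(L3)] The Brownian disk with its boundary length is the quantum disk with its quantum length $\nu$ \cite{MS,GMglue}. In an embedding in $\D$, the usual moment bounds for multiplicative chaos and the Borel--Cantelli lemma give, for all $z\in\D$ and all arcs $J$,
\[
\mu\big(\{z':|z'-z|<\tfrac12(1-|z|)\}\big)\le C(1-|z|)^\eta,\qquad c|J|^{1/\eta}\le\nu(J)\le C|J|^\eta .
\]

\item[(L4)] Consider a Brownian sphere or disk, and the random walk on the Voronoi cells of a Poisson process of intensity $\lambda\mu$. As $\lambda\to\infty$, its conditional law given the surface converges in probability to that of Brownian motion in the conformal embedding. The convergence is modulo time parametrization and uniform in the starting point \cite[Theorem 1.1]{GMS}.
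\end{itemize}

We need one consequence of (L4). Take any coupling of two such surfaces. Let $\iota$ be a homeomorphism between connected open subsets of their interiors, which is locally isometric and preserves area. Then
\begin{equation}\label{local}
\iota\text{ is conformal or anticonformal.}
\end{equation}
Indeed, use the same Poisson points on both subsets. For large $\lambda$, the two walks agree until they leave a small ball. So $\iota$ maps Brownian paths to Brownian paths, and it pulls back harmonic functions to harmonic functions.

\section{Averaging a welding over its twists}\label{weld}

\subsection{A mean value property}

Let $\mathcal H=H^{1/2}(\T;\C)/\C$, with $\|g\|^2=\sum|n||\hat g(n)|^2$. Split $g=g^++g^-$ into positive and negative frequencies. Define the Hermitian form
\[
\A(g)=\|g^+\|^2-\|g^-\|^2 .
\]

\begin{lemma}\label{hardy}
Let $V,W$ be complex affine subspaces of $\mathcal H$, with $\A\ge0$ on $V-V$ and $\A\le0$ on $W-W$. Suppose that for almost every $\theta\in\T$ we are given $v_\theta\in V$ such that $w_\theta:=v_\theta(\cdot+\theta)\in W$. Let $\Lambda:V\to\C$ be affine, with $|\Lambda v-\Lambda v'|^2\le C\A(v-v')$.

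Then $\Lambda v_\theta$ is the radial limit, at $q=e^{-2\pi i\theta}$, of a function in the Hardy space $H^2(\D)$. The value of this function at $0$ depends only on $(V,\Lambda)$. It is zero if $V$ and $\Lambda$ are linear.
\end{lemma}

\begin{proof}
The space $V-V$ is the graph of a contraction $T:g^+\mapsto g^-$. Extend $T$ by continuity, and then by zero on the orthogonal complement of its domain. This enlarges $V$ to a space $\{v:v^-=Tv^++\alpha\}$. Extend the linear part of $\Lambda$ in the same way. The hypotheses on $V$ and $\Lambda$ are preserved. Similarly, enlarge $W$ to $\{w:w^+=T'w^-+\beta\}$.

Let $Q_q$ multiply the $n$th Fourier coefficient by $q^{|n|}$. For $|q|<1$, consider the equations
\begin{equation}\label{glue}
v\in V,\quad w\in W,\qquad v^+=Q_qw^+,\quad w^-=Q_qv^- .
\end{equation}
Since $\|Q_q\|=|q|$, they have a unique solution $(v(q),w(q))$, and it is holomorphic in $q$. We have $v(0)=\alpha$, which depends only on $V$ and vanishes if $V$ is linear. The pair $(v_\theta,w_\theta)$ solves \eqref{glue} for $q=e^{-2\pi i\theta}$.

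By \eqref{glue}, $\A(v(q))\le\A(w(q))$. Fix $v_*\in V$ and $w_*\in W$. Then
\[
\A(v(q)-v_*)\le\A(v(q)-v_*)-\A(w(q)-w_*)
\le 2\operatorname{Re}\big[\A(w(q),w_*)-\A(v(q),v_*)\big]+C .
\]
The right side is harmonic in $q$. So $|\Lambda v(q)|^2$ has a harmonic majorant, and $\Lambda v(\cdot)\in H^2(\D)$.

Now take $q=\rho e^{-2\pi i\theta}$. Put $o=w(q)^++v(q)^-$ and $o_\theta=w_\theta^++v_\theta^-$. Then
\[
\A(v(q)-v_\theta)\le\A(v(q)-v_\theta)-\A(w(q)-w_\theta)=\|Q_\rho o-o_\theta\|^2-\|o-o_\theta\|^2 .
\]
For $0\le\lambda\le1$, convexity gives $|\lambda z-z'|^2\le|z-z'|^2+(1-\lambda)|z'|^2$. Applying this to each Fourier coefficient bounds the right side by $\sum|n|(1-\rho^{|n|})|\hat v_\theta(n)|^2$. This tends to $0$ as $\rho\to1$.
\end{proof}

Let $H^+=\bigcup_{1/2<s<1}H^s$. This is a linear space of continuous functions. It is stable under restriction, continuous concatenation, and composition with locally Lipschitz maps. For a loop $g\in H^+$,
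\begin{equation}\label{wind}
\pi\A(g)=\int_\C\operatorname{wind}(g,z)\,d^2z .
\end{equation}
To see this, divide $\T$ into $n$ equal arcs. By Morrey's inequality, the squared oscillations of $g$ on them sum to $O(n^{1-2s})$, so $g(\T)$ has zero area. The Jacobian of the harmonic extension of $g$ is integrable, with integral $\pi\A(g)$. The degree formula gives \eqref{wind}.

In particular, let $F$ belong to the disk algebra, and let $\psi:\T\to\partial\D$ be an orientation preserving homeomorphism. If $F\circ\psi\in H^+$, the argument principle gives
\begin{equation}\label{area}
\pi\A(F\circ\psi)=\int_\D|F'|^2 .
\end{equation}

\subsection{Weldings of two or three disks}

Fix $a\in(0,1]$ and $b=1-a$. We consider three \emph{pieces} $P\in\{A,B,K\}$, with $B$ omitted when $b=0$. Each piece is a copy of $\overline\D$, with an orientation preserving homeomorphism $\psi_P:\T\to\partial\D$. Let $\nu_P$ be the image of Lebesgue measure under $\psi_P$. We assume the trace inequality
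\begin{equation}\label{trace}
\operatorname{Var}_{\nu_P}(\phi)\le C\int_\D|\nabla\phi|^2,\qquad\phi\in C(\overline\D)\cap H^1(\D).
\end{equation}

A \emph{welding with twist} $\theta=(\theta_P)$ consists of a loop $\zeta\in H^+$ in $\C$ and continuous maps $\varphi_P:\overline\D\to\hat\C$. We require that the $\varphi_P$ map $\D$ conformally onto the components of the complement of the loop, that $\varphi_K(0)=\infty$, and that for $t\in[0,1]$,
\[
\zeta(at)=\varphi_A\psi_A(t+\theta_A),\quad\zeta(a+bt)=\varphi_B\psi_B(t+\theta_B),\quad\zeta(1-t)=\varphi_K\psi_K(t+\theta_K).
\]
For $b>0$ the loop is a figure eight. Suppose that we are given a measurable family of weldings, defined for almost every $\theta$. We transport charges from the pieces to $\hat\C$ by the maps $\varphi_P$, so that $\nu_K=a\nu_A+b\nu_B$. A bar will denote the average over $\theta$.

Let $\M_P$ be the dual of $H^1(\D)/\mathbb R$ on the piece $P$. Smooth, compactly supported neutral charges are dense in it, by the Hahn--Banach theorem. By \eqref{dual}, the energy of $\sigma\in\M_P$ is bounded by a constant times its squared norm in $\M_P$, uniformly in $\theta$.

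By \eqref{trace}, $\M_P$ contains $\sigma-\sigma(\D)\nu_P$ for every compactly supported $\sigma$ of finite energy. When $b>0$, the same inequality shows that $\Delta=\nu_A-\nu_B$ belongs to $\M_K$. So $\|\Delta\|$ is bounded uniformly in $\theta$.

We must distinguish $\Delta$ from the charges carried by the interior of $K$. Call a charge \emph{internal to $P$} if it equals $\sigma-\sigma(\D)\nu_P$, where $\sigma$ is compactly supported in the open piece $P$. We allow $\sigma$ to be a charge of finite energy plus finitely many point masses. In a pairing with a charge outside the open piece, a point mass can be replaced by the uniform measure on a small circle around it.

A point of care is needed here. Density in $\M_P$ is density for functionals on $H^1(\D)$, and it applies to boundary charges such as $\Delta$ only if they are dense limits in that norm. Boundary values of an $H^1$ function are not determined by finitely many interior averages, but they are determined by all of them. We therefore fix the following convention: the \emph{twist of the piece $K$} moves $\Delta$ relative to $K$. Thus $\Delta$ is an element of $\M_K$ that depends on $\theta_K$, whereas internal charges are elements of $\M_P$ that do not depend on $\theta$. The density argument below is applied only to the latter.

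\begin{proposition}\label{avg}
\begin{itemize}
\item[(a)] Let $\sigma$ be internal to $P$. Let $\sigma'$ be a linear combination of $\Delta$ and of charges internal to the other pieces. Then $\overline{\ip\sigma{\sigma'}}=0$.
\item[(b)] If $b>0$, then $\displaystyle\overline{\|\Delta\|^2}=\frac{-a\log a-b\log b}{ab}$.
\item[(c)] If $b=0$ and $\sigma$ is internal to $A$ with finite energy, then $\overline{\|\sigma\|^2}$ depends only on $(\psi_A,\sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix two interior points $p,p'$ of the pieces, other than the center of $K$. In each welding, let
\[
f_\theta(z)=\log\frac{z-p}{z-p'} .
\]
Fix a piece $P$, freeze the other twists, and write $\theta=\theta_P$. Let $v_\theta$ be a continuous branch of $f_\theta\circ\varphi_P\circ\psi_P$, minus the multiple of $2\pi it$ that makes it periodic. Then $v_\theta\in H^+$.

Let $V$ and $W$ be the affine hulls of the $v_\theta$ and of the $v_\theta(\cdot+\theta)$. We check the sign conditions of Lemma \ref{hardy}. Take a finite combination $\sum c_jf_{\theta_j}$ with $\sum c_j=0$, and pull each term back to a piece $P'$ by its own welding. The singularities cancel, so we obtain a function $F_{P'}$ in the disk algebra. By \eqref{area}, $\A\ge0$ on $V-V$.

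Next, let $g=\sum c_jf_{\theta_j}\circ\zeta_{\theta_j}$. The winding numbers of the loops $g|_{[0,a]}$, $g|_{[a,1]}$ and $g(1-\cdot)$ add up to zero. The loop belonging to $P$ is the element of $W-W$ under consideration. The other loops are boundary values of the $F_{P'}$, because their twists are frozen. By \eqref{wind} and \eqref{area}, $\A\le0$ on $W-W$.

\smallskip
\emph{Proof of (a).} Take $p,p'$ outside $P$. We may enlarge $V$ to the linear space of all $F\circ\psi_P\in H^+$ with $F$ in the disk algebra. Let $\sigma$ be a smooth, compactly supported neutral charge in $P$, and put $\Lambda(F\circ\psi_P)=\int F\,d\sigma$. Lemma \ref{hardy} shows that $\ip\sigma{\delta_p-\delta_{p'}}=-\operatorname{Re}\Lambda v_\theta$ has mean zero.

Integrating in $p,p'$ gives the claim for every smooth neutral $\sigma'$ with compact support in the union of the other pieces. Density and the uniform bounds extend it to all $\sigma$ internal to $P$, and to all $\sigma'$ internal to another piece. Finally, take $\sigma'$ with masses $1$ and $-1$ in the two other pieces, and subtract its internal parts. What remains is a nonzero multiple of $\Delta$.

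\smallskip
\emph{Proof of (b).} Take $p\in A$ and $p'\in B$, and let $g_\theta=f_\theta\circ\zeta$, modulo constants. On $K$, the function $\operatorname{Re}f_\theta$ is the potential of a charge of uniformly bounded energy, obtained by spreading $\delta_p-\delta_{p'}$ over two small circles. By \eqref{trace} for $K$, the $g_\theta$ are bounded in $L^2[0,1]/\C$. Let $\bar g$ be their average over all three twists.

Apply Lemma \ref{hardy} to each piece with $\Lambda v=\hat v(n)$, $n<0$. This functional is admissible by \eqref{trace} and \eqref{area}. The $n$th coefficient of $v_\theta(\cdot+\theta)$ is $q^{|n|}\hat v_\theta(n)$, so it has mean zero. Averaging over the other twists preserves this property. Hence
\begin{equation}\label{RH}
\bar g(at)-2\pi it,\quad\bar g(a+bt)+2\pi it,\quad\bar g(1-t)\qquad\text{have no negative frequencies.}
\end{equation}

We now solve \eqref{RH}. Let $\rho(z)=a\log z+b\log(z-1)$ and $\rho_0=a\log a+b\log b$. The lemniscate $\{\operatorname{Re}\rho=\rho_0\}$ is a figure eight, with double point $z=a$. Parametrize it by $\operatorname{Im}\rho/2\pi$, starting at the double point. Its three complementary components are mapped conformally onto $\D$ by $e^{(\rho-\rho_0)/a}$, $e^{(\rho-\rho_0)/b}$ and $e^{\rho_0-\rho}$. Therefore the restriction $g_0$ of $\log\frac z{z-1}$ to the lemniscate satisfies \eqref{RH}.

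The difference $d=\bar g-g_0$ extends to a Hardy $H^2$ function on each component. The boundary values match on analytic arcs, so $d$ is holomorphic on $\hat\C\setminus\{a\}$. Since $H^2(\D)\subset L^4(\D)$, the function $d^2\rho'$ is square integrable near $a$. It is therefore holomorphic at $a$. As $\rho'$ has a simple zero there, $d^2$ has at most a simple pole, and so $d$ is bounded. Thus $d$ is constant.

On the lobe around $0$ we have $\operatorname{Re}g_0=(\rho_0-\log|z-1|)/a$. The parametrization of this lobe is by harmonic measure from $0$, so the mean of $\operatorname{Re}g_0$ is $\rho_0/a$. On the other lobe the mean is $-\rho_0/b$. Hence
\[
\overline{\ip{\delta_p-\delta_{p'}}\Delta}=-\frac{\rho_0}a-\frac{\rho_0}b=-\frac{\rho_0}{ab}.
\]
By (a), we may replace $\delta_p-\delta_{p'}$ by $\Delta$.

\smallskip
\emph{Proof of (c).} By density we may take $\sigma$ smooth, neutral and compactly supported. Let $f_*(z)=\int\log(z-z')\,\sigma(dz')$ in the disk coordinate. Near $\partial\D$, the corresponding function in the welding pulls back to $f_*+F_\theta$, where
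\[
F_\theta(z)=\int\log\frac{\varphi_A(z)-\varphi_A(z')}{z-z'}\,\sigma(dz')
\]
is in the disk algebra. On $K$ it is holomorphic. Apply Lemma \ref{hardy} to the space $V$ of all $(f_*+F)\circ\psi_A\in H^+$, with $\Lambda=\int F\,d\sigma$. The energy in the welding equals the energy in the disk coordinate minus $\operatorname{Re}\Lambda v_\theta$. Both $V$ and $\Lambda$ depend only on $(\psi_A,\sigma)$.
\end{proof}

\section{Twisting the Brownian sphere}\label{twist}

\subsection{Cuts and twists}

Write $r=D(x,y)$. We use two kinds of \emph{cuts}.

\emph{Level cuts.} For fixed $t>0$, on $\{r>t\}$, let $A=A_t$ be the component of $\{D(x,\cdot)>r-t\}$ that contains $y$. Put $K=S\setminus\overline A$ and $b=0$. Under $\N_t$, the set $A$ is coded by the truncated tree $\omega_A$. We choose a uniform base point $s_A\in[0,\ell_A]$. By (B2), the rest of the tree is a Poisson forest $\Pi$ on a circle of length $\ell=\ell_A$, with positions measured from $s_A$.

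\emph{Splittings.} Let $\{A,B\}$ be the splitting with $y_1\in A$ and $y_2\in B$, and put $K=S\setminus(\overline A\cup\overline B)$. Work under $\N_0(d\omega)\mu(dy_2)$, and shift the labels so that their minimum between $y_1$ and $y_2$ is $0$.

By Williams' decomposition, a Brownian path with Lebesgue duration splits at its minimum into two independent paths stopped at $0$. Their starting points $t,t'$ have ``law'' $2\,dt\,dt'$. By (B3), the tree is obtained by joining two trees, with laws $\N_t\,dL$ and $\N_{t'}\,dL$, at their marked points. By (B2), it is therefore described by the product measure
\begin{equation}\label{product}
2\,dt\,dt'\;\N_t(d\omega_A)\,ds_A\;\N_{t'}(d\omega_B)\,ds_B\;\mathrm{Poisson}_\ell(d\Pi).
\end{equation}
Here $\omega_A,\omega_B$ are the truncated trees, and $s_A\in[0,\ell_A]$, $s_B\in[0,\ell_B]$ locate the junction. The forest $\Pi$ lives on a circle of length $\ell=\ell_A+\ell_B$, which runs once around each truncated tree, starting from the junction. By exchangeability, the same description applies to every splitting.

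\emph{Twists.} For $\theta=(\theta_P)$, shift $s_A$ by $\ell_A\theta_A$, shift $s_B$ by $\ell_B\theta_B$, and rotate $\Pi$ by $\ell\theta_K$. All sample points are carried along with the subtrees containing them. This gives a new sphere $S^\theta$, and it clearly preserves the measure.

It also preserves $\G$. Indeed, the segment between two sample points either lies in a single one of the trees, or it passes through a label $0$. In the first case it is unchanged. In the second case its minimal label is determined by its portions in the forest. So all $h(y_i,y_j)$ are unchanged, by (B1). The disks and boundary measures of other cuts are defined from $\mu$ and $h(\cdot,\cdot)$, and are therefore carried along too.

Consequently, for every $X$ that is nonnegative or conditionally integrable,
\begin{equation}\label{inv}
\E[X\mid\G]=\E[\overline X\mid\G].
\end{equation}

Removing the mark $y_2$ from \eqref{product} gives, for $F\ge0$,
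\begin{equation}\label{palm}
\N\Big[\sum_{w:\,y\in A_w}F(w)\Big]=\int_0^\infty dt\int\N_t(d\omega_A)\,\ell_A\int\N^*(d\omega_B)\;E[F].
\end{equation}
Here $E$ averages over $\Pi$ and over uniform $s_A,s_B$, and $t=r-h_w$.

\subsection{Twisted spheres are weldings}

\begin{proposition}\label{isweld}
Almost surely, for either kind of cut, the spheres $S^\theta$ form a family of weldings in the sense of Section \ref{weld}. The measures $\nu_A,\nu_B$ are the normalized boundary length measures.
\end{proposition}

\begin{proof}
\emph{Step 1: the pieces are conformally unchanged.} Let $\zeta(t)$ be the point of $S$ at position $\ell t$ on the circle carrying $\Pi$. Every arc of this circle carries trees with negative labels. Each tree also has negative labels arbitrarily close to its root, on both sides. So (B1) has two consequences. The only multiple point of $\zeta$ is the junction. And no non-root point of the forest is identified with a point of the truncated trees.

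Thus $A$ and $B$ are Jordan domains, coded by the positive labels of $\omega_A$ and $\omega_B$. The domain $K$ is simply connected and is coded by the forest without its roots.

A twist does not change $D^\circ$ between two points of the forest. This is because the truncated trees have nonnegative labels, while the roots of the forest have label $0$. Nor does it change $D^\circ$ between two points of a truncated tree, as long as this value is less than the sum of their labels. Between two nearby points of a piece, nearly optimal chains for $D$ stay near those points. Hence the identity of the trees induces area preserving local isometries $\iota_P:P\to P^\theta$. By \eqref{local}, each is conformal or anticonformal.

These maps send boundary points to boundary points by the prescribed shifts of the parameter. For $A$ and $B$ this is immediate from the coding. For $K$, suppose that points of the forest converge to $\zeta(t)$, which is not the junction. Then the positions of their trees tend to $\ell t$, and their distances to their roots tend to $0$. So their images converge to $\zeta_\theta(t+\theta_K)$.

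By Carath\'eodory's theorem, $\iota_K$ extends to a homeomorphism of the circles of prime ends. It carries the two ends at the junction to ordinary boundary points. So $\zeta$ runs around $K$ in the order of the prime ends, and does not cross itself. Orient every sphere so that $A$ lies to the left of $\zeta$. Then all the $\iota_P$ are conformal. Composing them with Riemann maps of the pieces gives the maps $\varphi_P$, where we take $x=\varphi_K(0)=\infty$.

\smallskip
\emph{Step 2: $\zeta\in H^+$.} Each $S^\theta$ has the law of $S$, and $H^+$ is stable under concatenation. So it suffices to treat $\partial A$ in $S$. By (B4) and \eqref{local}, $\varphi_A$ is the conformal embedding of a quantum disk, and (L3) applies. For level cuts this holds for almost every $t$, and hence for every $t$ by scaling.

We follow an argument of \cite{QLE}. By Koebe's theorem, the image of $\{|z'-z|<\frac12(1-|z|)\}$ contains a Euclidean disk of radius $|\varphi_A'(z)|(1-|z|)/8$. Comparing areas by (L1) and (L3) gives
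\[
|\varphi_A'(z)|\le C(1-|z|)^{\eta-1}.
\]
So $A$ is a H\"older domain. By \cite{SS}, $\int_\D|\varphi_A'|^2(1-|z|)^{-\eta'}<\infty$ for some $\eta'\in(0,1)$. That is, $\varphi_A|_{\partial\D}\in H^{(1+\eta')/2}$. By Morrey's inequality, its squared oscillations on boundedly overlapping arcs of length $O(2^{-n})$ sum to $O(2^{-n\eta'})$.

Consider the Gagliardo integral
\[
\iint\frac{|\varphi_A\psi_A(t)-\varphi_A\psi_A(t')|^2}{|t-t'|^{1+2s}}\,dt\,dt'.
\]
Split it according to the dyadic order $2^{-n}$ of $|\psi_A(t)-\psi_A(t')|$. The $n$th part is covered by products of pairs of dyadic arcs, whose lengths and separation are of order $2^{-n}$. By (L3), the corresponding parameter intervals are at distance at least $c2^{-n/\eta}$. So the integral of $|t-t'|^{-1-2s}$ over such a product is at most $C2^{n(2s-1)/\eta}$. The sum over $n$ converges when $0<2s-1<\eta\eta'$.

\smallskip
\emph{Step 3: the trace inequality for $A$ and $B$.} Since $\nu_A(J)\le C|J|^\eta$, the space $H^1(\D)$ embeds in $L^p(\nu_A)$ for every $p<\infty$ \cite[Section 1.4]{Maz}. The case $p=2$ is \eqref{trace}. The same holds for $B$.

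Apply the embedding to the function that equals $1$ on a Euclidean disk of radius $\delta$ centered on $\zeta$, vanishes beyond radius $\sqrt\delta$, and is logarithmic in between. Its energy is $O(1/|\log\delta|)$. Together with (L1), this gives, for every $M$ and all small $\rho$,
\begin{equation}\label{frost}
\sup_z\nu_K(\B(z,\rho))\le C_M|\log\rho|^{-M}.
\end{equation}

\smallskip
\emph{Step 4: the trace inequality for $K$.} Let $g$ be the mean exit time from $\B(z,\rho)$, as a function of the starting point. By (L2), and up to powers of $|\log\rho|$, we have $g\ge\rho^4$ on $\B(z,\rho/2)$ and $\int|\nabla g|^2=2\int g\,d\mu\le\rho^8$. Hence there is a smooth function $\xi$, compactly supported in $\B(z,\rho)$ and at least $1$ on $\B(z,\rho/3)$, with
\[
\int|\nabla\xi|^2\le C\log^{\kappa'}(2+1/\rho).
\]
For radii that are not small, this follows by covering with small balls.

By Dirichlet's principle, it suffices to prove \eqref{trace} for harmonic $\phi$. Let $h$ be the height of the cut and $\rho_n=(3/4)^nh$. Let $z_n$ be the point at distance $\rho_n$ from $\zeta(t)$ on a geodesic to $x$. Then $z_0=x$, and $\B(z_n,\rho_n)\subset\B(x,h)\subset K$.

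Take the function $\xi$ for this ball. Almost every level set $\{\xi=c\}$, $0<c<1$, contains a Jordan curve that surrounds the geodesic from $z_n$ to $z_{n+1}$ inside the simply connected domain $K$. The maximum principle and the coarea formula give
\[
|\phi(z_n)-\phi(z_{n+1})|^2\le\Big(\int|\nabla\phi||\nabla\xi|\Big)^2\le C(1+n)^{\kappa'}\int_{K\cap\B(\zeta(t),2\rho_n)}|\nabla\phi|^2 .
\]
Integrate in $t$ and use \eqref{frost} with $M=\kappa'+4$. The result is at most $C(1+n)^{-4}\int_K|\nabla\phi|^2$. Summing the square roots over $n$ proves \eqref{trace}.
\end{proof}

\section{The conditional mean of the Green function}\label{proofmain}

\subsubsection*{Step 1: Integrability and orthogonality}

We use three kinds of \emph{basic measures}:
\begin{itemize}
\item the point masses at $x$ and at the $y_i$;
\item the normalized restrictions of $\mu$ to the disks $A,B$ of cuts, which we call area measures;
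\item the boundary measures of cuts.
\end{itemize}
Every piece of a cut contains the closure of the disk of some splitting. So it contains the support of an area measure, which can be chosen $\G$-measurably.

\begin{lemma}\label{integ}
For basic measures $\sigma,\sigma'$, we have $\E[I(\sigma,\sigma')\mid\G]<\infty$, unless they are the same point mass.
\end{lemma}

\begin{proof}
By \eqref{rearr} in the appendix, $I(\bar\mu,\bar\mu)$ is integrable at fixed area. This settles the case in which there is no boundary measure.

Fix a cut and $P\in\{A,B\}$. Take area measures $\alpha$ in $P$ and $\beta$ in $K$. Proposition \ref{avg}(a) gives
\[
\overline{\|\alpha-\nu_P\|^2}\le\overline{\|\alpha-\beta\|^2}.
\]
By \eqref{inv}, $I(\nu_P,\nu_P)$ is conditionally integrable. The Cauchy--Schwarz inequality now settles all pairs without a point mass.

Finally, let $p$ be a sample point in a piece $P'$, and let $P\ne P'$. Take area measures $\alpha$ in $P'$ and $\beta$ in $P$. The nonnegative variable $I(\delta_p,\nu_P)$ differs from $\ip{\delta_p-\alpha}{\nu_P-\beta}$ by conditionally integrable terms. That pairing has twist average zero, so \eqref{inv} shows that $I(\delta_p,\nu_P)$ is conditionally integrable. Since $\nu_K=a\nu_A+b\nu_B$, this covers every boundary measure of the cut.
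\end{proof}

We write $[\sigma,\sigma']=\E[\ip\sigma{\sigma'}\mid\G]$. Propositions \ref{avg} and \ref{isweld}, together with \eqref{inv}, give two rules.
\begin{itemize}
\item[(O)] For any cut, charges internal to different pieces are orthogonal for $[\cdot,\cdot]$. All internal charges are orthogonal to $\Delta$.
\item[(N)] For a splitting $w$, we have $[\Delta_w,\Delta_w]=k_w$.
\end{itemize}

Consider now the cuts between $x$ and $y$. Name the splittings so that $y\in A_w$, and put $t_w=r-h_w$. Write $\nu_t$ for the boundary measure of the level cut $A_t$. Order all these boundary measures by height, with $\nu_{K_w}$ just before $\nu_{A_w}$. For two of them, set
\[
\R(\nu,\nu')=[\nu-\nu',\nu-\nu'].
\]
By (O), $\R$ is additive along this order. Since $\nu_{A_w}-\nu_{K_w}=b_w\Delta_w$, rule (N) gives
\[
\R(\nu_{K_w},\nu_{A_w})=j_w:=b_w^2k_w .
\]
Hence $\R(\nu,\nu')$ is at least the sum of the $j_w$ over the splittings between $\nu$ and $\nu'$.

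\subsubsection*{Step 2: Only the splittings contribute}

\begin{proposition}\label{noloss}
Almost surely, $\R(\nu,\nu')$ equals the sum of the $j_w$ over the splittings between $\nu$ and $\nu'$.
\end{proposition}

The proof compares two computations of the number $6$. One comes from the splittings. The other is the ratio of the metric dimension $4$ of $\mu$ to its Euclidean dimension $2/3$.

\begin{proof}
Let $Z_t$ be the perimeter of $A_t$, with $Z_t=0$ for $t\ge r$. Let $\mathcal F_t$ be generated by the tree truncated at depth $t$ below the root label. By (B2) and (B5), $Z$ is a martingale and $\Q=Z_1\cdot\N$ is a probability measure.

\emph{The contribution of the splittings.} We use the identity
\begin{equation}\label{entropy}
\ell_A\,\ell\,j_w=\ell_B\big(\ell\log\ell-\ell_A\log\ell_A-\ell_B\log\ell_B\big)
=\ell_B\int_0^\infty(1-e^{-s\ell_A})(1-e^{-s\ell_B})\frac{ds}{s^2}.
\end{equation}
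For a splitting with $t_w<1$, the mean of $Z_1$ over the forest is $\ell$. By (B5), $\N^*[\ell_B(1-e^{-s\ell_B})]=\sqrt{6s}$. So \eqref{palm} gives
\begin{equation}\label{six}
\Q\Big[\sum_{1/2<t_w<1}j_w\Big]=\int_{1/2}^1dt\int_0^\infty\frac{\sqrt{6s}}{(s^{-1/2}+\sqrt{2/3}\,t)^2}\,\frac{ds}{s^2}=\int_{1/2}^1\frac{6\,dt}t=6\log2 .
\end{equation}

\emph{An upper bound on the total.} Let $X_t$ be the twist average of $\|\nu_t-\nu_{t/2}\|^2$ at the level cut $A_t$. By Proposition \ref{avg}(c) and \eqref{local}, resampling the forest does not change $X_t$. So $X_t$ is $\mathcal F_t$-measurable. By the martingale property of $Z$ and scaling, the sequence $(X_{2^{-n}})_{n\ge0}$ is stationary under $\Q$.

On $\{r>1\}$, let $\alpha_n$ be the area measure of $A_{2^{-n-1}}$. Let $\beta$ be an area measure supported outside $\overline{A_1}$. By \eqref{inv} and (O),
\begin{equation}\label{bessel}
\sum_{i<n}\E[X_{2^{-i}}\mid\G]=\R(\nu_1,\nu_{2^{-n}})\le[\alpha_n-\beta,\alpha_n-\beta]\le\E[I(\alpha_n,\alpha_n)+I(\beta,\beta)\mid\G].
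\end{equation}
Fix $\delta<2/3$, and let $C_\delta$ be as in Lemma \ref{dimension}. By \eqref{rearr},
\[
I(\alpha_n,\alpha_n)\le\frac1\delta\Big(1+\log\frac1{\bar\mu(A_{2^{-n-1}})}+M\Big),\qquad
M=\sup_t\frac1{\bar\mu(A_t)}\int_{A_t}\log C_\delta\,d\bar\mu .
\]
Any two components of complements of balls around $x$ are nested or disjoint. The associated maximal operator is therefore bounded on $L^2(\bar\mu)$. Since $y$ has law $\bar\mu$, Lemma \ref{dimension} gives $\E[M\mid\G]<\infty$. Also $A_t\supset\B(y,t)$, so $\bar\mu(A_t)\ge t^{4+o(1)}$ by (L2).

Divide \eqref{bessel} by $n$, let $n\to\infty$, and then let $\delta\to2/3$. Fatou's lemma gives
\[
\E\Big[\liminf_n\frac1n\sum_{i<n}X_{2^{-i}}\;\Big|\;\G\Big]\le6\log2 .
\]
As $Z_1$ is $\G$-measurable, Birkhoff's theorem for nonnegative variables yields $\Q[X_1]\le6\log2$.

\emph{Conclusion.} We have $\Q[X_1]=\Q[\R(\nu_1,\nu_{1/2})]$, and $\R(\nu_1,\nu_{1/2})\ge\sum_{1/2<t_w<1}j_w$. By \eqref{six}, equality holds almost surely. By scaling, it holds between $\nu_t$ and $\nu_{t/2}$ for every fixed $t$. The excess of $\R$ over the sum is nonnegative and additive, so it vanishes on every interval.
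\end{proof}

\subsubsection*{Step 3: Proof of Theorem \ref{main}}

The left side of \eqref{three} is $[\delta_{y_1}-\delta_x,\delta_{y_2}-\delta_{y_3}]$. Both sides of \eqref{three} are antisymmetric in $(y_2,y_3)$, and their cyclic sums vanish. So we may assume that $y_1$ and $y_2$ are the last two points to separate.

Let $w=\{A,B\}$ be their splitting, with $y_1\in A$. Let $w'=\{A',B'\}$ be the splitting with $y_1,y_2\in A'$ and $y_3\in B'$. By (O), we may successively replace
\[
\delta_{y_1}\to\nu_A,\qquad\delta_{y_2}\to\nu_B,\qquad\delta_{y_3}\to\nu_{B'},\qquad\delta_x\to\nu_{K'} .
\]
Put $\Xi=\nu_K-\nu_{A'}$. Then
\[
\nu_A-\nu_{K'}=b\Delta_w+\Xi+b'\Delta_{w'},\qquad\nu_B-\nu_{B'}=-a\Delta_w+\Xi+\Delta_{w'} .
\]
The three charges on the right are mutually orthogonal, by (O). Rule (N) and Proposition \ref{noloss} give
\[
[\delta_{y_1}-\delta_x,\delta_{y_2}-\delta_{y_3}]=-ab\,k_w+\sum_{w'<v<w}b_v^2k_v+b'k_{w'} .
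\]
This is the right side of \eqref{three}, term by term.

The series has only one negative term, and $abk_w\le\log2$. In every configuration, therefore, the sum of the absolute values of the terms is at most the absolute value of the sum plus $2\log2$. By Lemma \ref{dimension} and \eqref{rearr}, this bound is integrable at fixed area.

Subtracting two instances of \eqref{three} gives, for four distinct sample points $y,y',y_i,y_j$,
\[
[\delta_y-\delta_{y_i},\delta_{y'}-\delta_{y_j}]=\sum_wk_w\big(e_w(y)-e_w(y_i)\big)\big(e_w(y')-e_w(y_j)\big).
\]
The point $x$ is allowed for $y$ or $y'$, since $e_w(x)=0$. Average over $i\ne j\le n$ and let $n\to\infty$. By the law of large numbers in $L^1$, both $y_i$ and $y_j$ become integrated against $\bar\mu$. The bound above justifies exchanging the integrals with the series. In view of \eqref{Gen}, we obtain \eqref{green}. \qed

\section{The two-point function}\label{prooftwo}

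\begin{proof}[Proof of Theorem \ref{twopoint}]
By \eqref{Gen}, Proposition \ref{noloss} and Fubini's theorem, we must compute $\E_r\sum_{h_0<h_w<h_1}j_w$. By (B5),
\[
\N[e^{-|S|/2};\,D(x,y)\in dr]=|u'(r)|\,dr .
\]
The function $u$ satisfies
\[
u''=4u^2-1,\qquad u'=-F(u),\qquad\text{where }F(v)=\sqrt{8/3}\,(v-\tfrac12)\sqrt{v+1}.
\]

We apply \eqref{palm} with $t=r-h$. The forest must have its minimum at depth $h$. With the weight $e^{-|S|/2}$, it contributes the density $\ell\,|u'(h)|\,e^{-\ell u(h)}$.

Insert \eqref{entropy}, and put $q=u(h)$ and $p=q+s=u(h-m)$, with $0<m<h$. Write $V_A,V_B$ for the areas of the two disks. By (B2) and (B5),
\begin{align*}
\N_{r-h}\big[e^{-V_A/2}(e^{-q\ell_A}-e^{-p\ell_A})\big]&=u(r-m)-u(r)=:d(m),\\
\N^*\big[\ell_Be^{-V_B/2}(e^{-q\ell_B}-e^{-p\ell_B})\big]&=F'(p)-F'(q).
\end{align*}
The second identity holds because $\N^*[\ell_B^2e^{-V_B/2-v\ell_B}]=F''(v)$.

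We have $|u'(h)|=F(q)$, $ds=F(p)\,dm$ and $FF'(v)=4v^2-1$. Finally,
\[
F(p)F(q)\,\frac{F'(p)-F'(q)}{(p-q)^2}=-\partial_h\Psi_m(h),\qquad\text{where }\Psi_m(h)=\frac{4pq-1}{p-q}.
\]
This proves the formula for $R$.

We turn to \eqref{closed}. Put $\phi=|u'(r)|=3\cosh r/\sinh^3r$, and take $h_0=\varepsilon$, $h_1=r-\varepsilon$. We have
\[
\Psi_m(m+)=4u(m),\qquad\Psi_m(h)=4u(h)+\frac{u''(h)}{u(h-m)-u(h)}.
\]
Integrating first in $h$ gives
\[
\phi R=\int_0^\varepsilon d(m)\Psi_m(\varepsilon)\,dm+4\int_\varepsilon^{h_1}u(m)d(m)\,dm-4u(h_1)\int_0^{h_1}d(m)\,dm-u''(h_1)\int_0^{h_1}\frac{d(m)\,dm}{u(h_1-m)-u(h_1)} .
\]
We evaluate the terms as $\varepsilon\to0$.
\begin{itemize}
\item In the first term, $d(m)\sim\phi m$ and $\Psi_m(\varepsilon)\sim6/(m(2\varepsilon-m))$. So it tends to $6\phi\log2$.
\item In the third term, $\int_0^{h_1}d=\frac3{2\varepsilon}+O(1)$ and $u(h_1)=u(r)+\varepsilon\phi+O(\varepsilon^2)$. So it equals $-4u(r)\int_\varepsilon^{h_1}d-6\phi+o(1)$.
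\item In the last term, the integrand lies in $[0,1]$ by convexity of $u$, and it tends to $1$. So the term tends to $-ru''(r)$.
\end{itemize}
It remains to use the elementary identity
\[
4\big(u(m)-u(r)\big)\big(u(r-m)-u(r)\big)-u''(r)=6\phi\big(\coth m+\coth(r-m)\big)-\frac6{\sinh^2r}.
\]
Integrating it over $(\varepsilon,r-\varepsilon)$ and dividing by $\phi$ gives \eqref{closed}.
\end{proof}

\appendix
\section{An auxiliary result}

For $0<\delta<2/3$, let $C_\delta(z)=\sup_{0<\rho\le1}\rho^{-\delta}\bar\mu(\{\chi(z,\cdot)\le\rho\})$. Then $C_\delta\ge1$. For any set $U$ of positive mass,
\begin{equation}\label{rearr}
\frac1{\bar\mu(U)}\int_U\log\frac1{\chi(z,z')}\,\bar\mu(dz')\le\int_0^\infty\min\Big(1,\frac{C_\delta(z)e^{-\delta s}}{\bar\mu(U)}\Big)ds=\frac1\delta\Big(1+\log\frac{C_\delta(z)}{\bar\mu(U)}\Big).
\end{equation}

\begin{lemma}\label{dimension}
On the unit area sphere, $\E\int(\log C_\delta)^2\,d\bar\mu<\infty$.
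\end{lemma}

\begin{proof}
Let $\mathsf M$ be the multiplicative chaos on the sphere with $\gamma^2=8/3$ and with $\gamma$-insertions at $0,1,\infty$. By \cite{DKRV,AHS}, $\bar\mu$ has the law of $\mathsf M/\mathsf M(\hat\C)$ under the probability weighted by $\mathsf M(\hat\C)^{-1/2}$. The total mass has all negative moments.

The power law spectrum of the chaos is $\frac{10}3p-\frac43p^2$, and the insertion at $0$ has density of order $|z|^{-8/3}$. Summing over dyadic annuli gives, for $0<p<1/2$,
\[
\E\,\mathsf M(\{|z|\le\rho\})^p\le C\rho^{2p/3-4p^2/3}.
\]
Take $p$ small, sum over dyadic $\rho$, and use H\"older's inequality. This shows that $C_\delta(0)$ has a finite positive moment. By symmetry, so do $C_\delta(1)$ and $C_\delta(\infty)$.

Now let $z$ have law $\bar\mu$, and let $\tau$ be its chordal distance to $\{0,1,\infty\}$. By what we have just shown, $\E\log^2\tau<\infty$. The M\"obius map sending $(z,1,\infty)$ to $(0,1,\infty)$ is bi-Lipschitz, with constant at most $C\tau^{-C}$. The image of $\bar\mu$ under this map has the same law as $\bar\mu$. So $\log C_\delta(z)$ is at most a copy of $\log C_\delta(0)$ plus $C\log(C/\tau)$.
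\end{proof}

\end{document}
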